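\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\go}{\omega}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
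\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\exc}{exc}

\begin{document}

\title[The volume exponent in a correlated Poissonian potential]{Brownian motion in a Poissonian potential with long range correlation: the exact volume exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Brownian motion in $\R^d$, $d\ge2$, killed by Poissonian traps whose radii have tail $r^{-\alpha}$ and whose heights are $r^{-\gamma}$, and conditioned to reach a remote hyperplane or a remote unit ball. For the hyperplane, Lacoin proved that the volume exponent is at least an explicit number $\bar\xi(d,\alpha,\gamma)$, and obtained equality on the segment $\gamma=\alpha-d\le1/3$. We prove, for both targets and all parameters for which the potential is finite, that the exponent lies between $\max(\bar\xi,\frac12,\frac3{d+3})$ and $\max(\bar\xi,\frac34)$. In particular it exists and equals $\bar\xi$ whenever $\bar\xi\ge3/4$.

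\medskip
\noindent\textsc{R\'esum\'e.} Nous encadrons l'exposant de volume d'un mouvement brownien parmi des pi\`eges poissoniens de rayons non born\'es, dans les mod\`eles point \`a plan et point \`a point. Les deux bornes co\"incident d\`es que la borne inf\'erieure atteint $3/4$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Brownian motion among traps of all sizes}
Place balls in $\R^d$ at the points of a Poisson process, with independent radii whose law has a polynomial tail. A ball of radius $r$ acts as a soft trap: it kills a Brownian particle inside it at rate $r^{-\gamma}$. The rates of overlapping traps add up, and there is a background rate $\gl>0$. We are interested in the trajectories that survive until they reach a target at distance $L$.

This model was introduced by Lacoin \cite{L1} as a variant of the classical one with bounded traps \cite{S}. Its potential is isotropic, and its correlations decay like a power of the distance.

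\subsection{Transversal fluctuations}
Without traps, surviving trajectories deviate from the straight line by about $\sqrt L$. With traps the deviation is expected to be of order $L^\xi$, and $\xi$ is called the volume exponent. The main theorem of \cite{L1} is a lower bound on $\xi$ when the target is a hyperplane. We show that this bound is the true value of the exponent as soon as it is at least $3/4$. We also extend it to the point-to-point model and raise it in dimension two.

\section{Model and results}

\subsection{Model}
Fix $d\ge2$ and $\alpha,\gamma,\gl>0$, and put
\[
a:=\alpha-d,\qquad \theta:=a+2\gamma .
\]
A trap is a closed ball $b=B(o,r)$. The environment $\go$, of law $\bbP$, is a Poisson process of traps with intensity
$\Pi(\mathrm db)=\alpha r^{-\alpha-1}\ind_{\{r\ge1\}}\dd o\dd r$, and the potential is
\[
V^\go(x):=\sum_{b\in\go}r(b)^{-\gamma}\ind_b(x).
\]
We always assume $a+\gamma>0$, which is the condition for $V^\go$ to be finite. The covariance of $V^\go$ at distance $t$ is then of order $t^{-\theta}$.

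Let $\bP_x$ be the law of a Brownian motion $(B_t)$ started at $x$, and let $T_A$ be the hitting time of a closed set $A$. The target $A_L$ is the half-space $\{x_1\ge L\}$ in the \emph{point-to-plane} model and the ball $B(Le_1,1)$ in the \emph{point-to-point} model. The path measure is given by
\[
\frac{\mathrm d\mu_L^\go}{\mathrm d\bP_0}:=\frac1{Z_L^\go}\exp\Big(-\int_0^{T_{A_L}}(\gl+V^\go(B_t))\dd t\Big),
\]
where $Z^\go_L$ is the normalizing constant. Let $\cA_L^\xi$ be the event that the path stays in the tube $\cC_L^\xi:=\R\times[-L^\xi/2,L^\xi/2]^{d-1}$ up to time $T_{A_L}$. As in \cite{L1}, set
\[
\xi_0:=\sup\{\xi:\ \lim_{L\to\infty}\bbE[\mu_L^\go(\cA_L^\xi)]=0\},\qquad
\xi_1:=\inf\{\xi:\ \lim_{L\to\infty}\bbE[\mu_L^\go(\cA_L^\xi)]=1\}.
\]
Clearly $\xi_0\le\xi_1$. Finally let
\begin{equation}
\bar\xi:=\frac1{1+\max(a,\theta/3)}=
\begin{cases}
1/(1+\alpha-d)&\text{if }\gamma\le\alpha-d,\\
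3/(3+\alpha+2\gamma-d)&\text{if }\gamma\ge\alpha-d.
\end{cases}
\end{equation}

\subsection{Review of known results}
For bounded traps and the point-to-plane model, W\"uthrich proved the upper bound $3/4$ \cite{W2}. With a weaker definition of the exponent, he also proved the lower bounds $1/2$ in all dimensions and $3/5$ in the plane \cite{W1}. The analogous results in first-passage percolation are in \cite{NP,LNP,HN}.

For the present model, the main theorem of \cite{L1} is $\xi_0\ge\max(\bar\xi,1/2)$ in the point-to-plane case. In the point-to-point case that paper gives only $\xi_0\ge1/(1+\theta)$, which is always smaller than $\bar\xi$, and leaves the bound $\bar\xi$ open. The companion paper \cite{L2} assumes $\alpha>d$ and states, for both models,
\begin{equation}\label{old}
\xi_1\le\max\Big(\frac34,\ \frac1{1+a},\ \min\Big(\frac1{1+\gamma},\frac{2+d}{2\alpha}\Big)\Big).
\end{equation}
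It deduces that $\xi_0=\xi_1=\bar\xi$ for the point-to-plane model when $\gamma=a\le1/3$, and conjectures the same for the point-to-point model. We know of no later progress on this model.

Exact exponents in strongly correlated environments have since been found for directed models, by Dembin, Elboim and Peled \cite{DEP} and, in the limit of high dimension, by Ben Arous and Kivimae \cite{BK}. For rotationally invariant first-passage percolation with finite range of dependence, Basu, Sidoravicius and Sly \cite{BSS} and Armstrong and Bou-Rabee \cite{AB} have used inductions on scales to improve the classical fluctuation bound by a power. None of these works covers the potential $V^\go$.

\subsection{Main result}

\begin{theorem}\label{main}
Let $d\ge2$ and $\alpha,\gamma,\gl>0$ with $\alpha+\gamma>d$. In both the point-to-plane and the point-to-point model,
\begin{equation}
\max\Big(\bar\xi,\frac12,\frac3{d+3}\Big)\le\xi_0\le\xi_1\le\max\Big(\bar\xi,\frac34\Big).
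\end{equation}
In particular, if $\alpha-d\le1/3$ and $\alpha-d+2\gamma\le1$, then in both models
\[
\xi_0=\xi_1=\bar\xi .
\]
\end{theorem}

\begin{rem}
The exponent is thus determined on a two-dimensional region of parameters, which includes values $\alpha\le d$ not treated in \cite{L2}. For example, if $\alpha=d+1/10$ and $\gamma=1/5$, earlier results place it in $[6/7,10/11]$ for the hyperplane and in $[2/3,10/11]$ for the ball. It equals $6/7$ in both cases. The theorem settles the point-to-point questions of \cite{L1,L2}. It also gives $\xi_0\ge3/5$ in the plane for all parameters; a bound of this kind for the hyperplane is suggested without proof in a remark of \cite{L1}.
\end{rem}

\begin{rem}
For $d\ge3$, the term $(2+d)/(2\alpha)$ reduces the right side of \eqref{old} to $\max(3/4,1/(1+a))$. Read literally, \eqref{old} would then be sharp also for $\gamma<a\le1/3$. This conclusion is not drawn in \cite{L2}, and we could not derive it from the concentration estimate used there, whose error contains $L^{(1-\gamma)\min(\xi,d/\alpha)}$. We prove that bound independently for all $d\ge2$ in Proposition \ref{p:avoid}. A reader who takes \eqref{old} as printed should regard this one proposition as new only for $d=2$. For $\gamma>a$ and $0<a<1/3$, our upper bound is strictly smaller than \eqref{old} in every dimension.
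\end{rem}

\subsection{Further questions}
When $\bar\xi<3/4$ our bounds do not match. We expect the exponent to be the larger of $\bar\xi$ and the exponent of a short range model, and the latter is unknown. It would be interesting to know whether the method of \cite{AB} can push the equality $\xi_1=\bar\xi$ slightly below $3/4$. We also do not identify the fluctuations beyond factors $L^{o(1)}$.

\section{Proof of Theorem \ref{main}}

\subsection{Sketch of proof and notation}
The theorem follows from three propositions, each valid for both models.

\begin{proposition}\label{p:low}
One has $\xi_0\ge\xi_-:=\max(\bar\xi,\frac12,\frac3{d+3})$.
\end{proposition}
\begin{proposition}\label{p:refl}
One has $\xi_1\le\max(\frac34,\frac3{3+\theta},\frac1{1+\gamma})$.
\end{proposition}
\begin{proposition}\label{p:avoid}
If $a>0$, then $\xi_1\le\max(\frac34,\frac1{1+a})$.
\end{proposition}

For Proposition \ref{p:low} we follow the plan of \cite{L1}, which builds on \cite{LNP,P}: compare the tube with displaced copies of itself, then add a few traps inside it. Rotations cannot fix both endpoints, so we bend the tube with M\"obius maps instead. These send balls to balls and Brownian paths to Brownian paths.

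Upper bounds usually come from concentration of $\log Z_L^\go$ on the scale $L^{2\xi-1}$, as in \cite{NP,W2,L2}. When $\gamma>a$, traps much wider than the tube stand in the way of this. However, such traps affect all paths in the tube almost equally. To prove Proposition \ref{p:refl} we cancel their effect by conditioning on the large traps \emph{modulo a reflection}.

When $\gamma<a$, going around a large trap is cheaper than crossing it. Proposition \ref{p:avoid} uses this, through an induction on the size of the traps.

\medskip

Throughout, $L$ is large, $c$ and $C$ are positive constants independent of $L$, and $\gL$ stands for $(\log L)^C$. All three may change from one occurrence to the next. We also fix
\[
\gL_0:=(\log L)^3,\qquad R:=L\gL_0 .
\]
An event holds \emph{w.h.p.} if its probability tends to one. It holds \emph{w.o.p.} (with overwhelming probability) if it fails with probability $O(L^{-p})$ for every $p$. For families of events this is meant uniformly, so that polynomially many can be intersected. We write $x=(x_1,x_\perp)$.

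A Borel function $q$ is \emph{admissible} if $\gl\le q\le(\log L)^2$. A \emph{target} is a nonempty closed union of unit balls. Set
\[
Z^q(x,A):=\bE_x\Big[e^{-\int_0^{T_A}q(B_t)\dd t}\Big],\qquad F^q(x,A):=-\log Z^q(x,A)\ge0,
\]
and let $\mu^q_{x,A}$ be the associated path measure. A point $y$ in place of $A$ stands for $B(y,1)$. Lemma \ref{basic} in the appendix says that $F^q$ behaves like a geodesic distance, up to errors $\gL_0$. Jensen's inequality gives
\begin{equation}\label{jensen}
F^{q'}(x,A)-F^q(x,A)\le\mu^q_{x,A}\Big[\int_0^{T_A}(q'-q)(B_t)\dd t\Big].
\end{equation}
By Lemma \ref{basic}(v), if $q,q'$ are admissible and $|q-q'|\le h_0+\sum_{i\ge1}h_i\ind_{S_i}$, then
\begin{equation}\label{lip}
|F^q(x,A)-F^{q'}(x,A)|\le\gL h_0(1+\dist(x,A))+\gL\sum_{i\ge1}h_i(1+\diam S_i).
\end{equation}

The total height of the traps meeting a unit ball has all exponential moments, because heights are at most one and $a+\gamma>0$. Hence $V^\go\le\log L$ on $B(0,L^2)$ w.h.p., as observed in \cite{L1}. By Lemma \ref{basic}(vi), replacing $\gl+V^\go$ with
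\[
q^\go:=\gl+\min(V^\go,\log L)
\]
then changes $\mu_L^\go$ by $o(1)$ in total variation. From now on $Z_L^\go$ and $\mu_L^\go$ are defined with $q^\go$, and $Z_L^\go(\cdot):=Z_L^\go\,\mu_L^\go(\cdot)$.

\subsection{Using M\"obius invariance}
As $\cA_L^\xi$ increases with $\xi$, for Proposition \ref{p:low} it suffices to treat $\xi<\xi_-$ close to $\xi_-$. We may therefore assume that
\begin{equation}\label{cond}
\xi\ge1-a-\gamma\ \text{ if }a\ge0,\qquad
3(1-\xi)\le\theta\ \text{ and }\ 2(1-\xi)\le\theta\xi\ \text{ if }a<0 .
\end{equation}
Indeed these conditions are monotone in $\xi$ and hold strictly at $\bar\xi$: if $a\ge0$ then $\bar\xi\ge1/(1+a+\gamma)$, and if $a<0$ then $3(1-\bar\xi)=\theta\bar\xi$. Put
\[
W:=L^\xi,\qquad\gd:=W/L,\qquad D:=\cC_L^\xi\cap B(0,R).
\]
Let $(\phi_t)$ be the flow of the conformal vector field
\[
\mathbf v(x):=x_1e_2-x_2e_1+L^{-1}(2x_2x-|x|^2e_2).
\]
It consists of M\"obius maps. On the axis, $\mathbf v(se_1)=s(1-s/L)e_2$, so $0$ and $Le_1$ are fixed. The symmetric part of $\nabla\mathbf v(x)$ is $2x_2/L$ times the identity. Hence the conformal factor satisfies $\partial_t\log|\phi_t'(x)|=2(\phi_tx)_2/L$, and
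\begin{equation}\label{flow}
|\phi_tx-x|\le\gL W,\qquad\big||\phi_t'(x)|-1\big|\le\gL\gd\,\frac{W+|x_2|}L\qquad\text{for }|t|\le C\gd,\ |x|\le CR .
\end{equation}
Differentiating the equation of a sphere shows that a ball $B(o,r)$ evolves according to
\begin{equation}\label{ball}
\dot o=\mathbf v(o)+r^2e_2/L,\qquad\dot r=2o_2r/L .
\end{equation}
This flow preserves $\Pi_0:=r^{-d-1}\dd o\dd r$, since its divergence with respect to $\Pi_0$ is $2do_2/L-2do_2/L=0$.

Fix an integer $n\ge4$, which will be sent to infinity after $L$. Let $t_j:=100\sqrt d\,j\gd$ and $D_j:=\phi_{t_j}(D)$ for $|j|\le2n$. By the formula for $\mathbf v$ on the axis, the points of $D_j$ with $L/4\le x_1\le3L/4$ satisfy $|x_2-t_jx_1(1-x_1/L)|\le W$. Consequently
\begin{equation}\label{sep}
\text{the sets }D_j\cap\{L/4\le x_1\le3L/4\}\text{ are at mutual distance at least }10\sqrt d\,W .
\end{equation}
Let $A^*:=A_L$ for the ball, and $A^*:=(\cC_L^\xi\cap\{x_1=L\})+B(e_1,1)$ for the half-space. In both cases $A^*$ is a target contained in $A_L\cap B(Le_1,CW)$. Define
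\[
Y_j(\go):=F^{q_j}(0,A^*),\qquad q_j:=q^\go\circ\phi_{t_j}\ \text{ on }D,\qquad q_j:=3\log L\ \text{ off }D .
\]
If $\mathcal D$ is the event that the path stays in $D$ up to $T_{A_L}$, then
\begin{equation}\label{Y0}
Z_L^\go(\mathcal D)\le e^{-Y_0(\go)} .
\end{equation}
The first lemma compares the $Y_j$ with the full partition function. The second says that they form an almost stationary sequence.

\begin{lemma}\label{l:transfer}
There is $C_1$, independent of $n$, such that for large $L$ and every $\go$,
\[
\sum_{|j|\le n}e^{-Y_j(\go)}\le C_1e^{\gL\gd W}Z_L^\go .
\]
\end{lemma}

\begin{lemma}\label{l:stat}
For $1\le k\le n$ there is a coupling of two environments $\go,\go'$ of law $\bbP$ such that w.h.p.\ $|Y_{j+k}(\go')-Y_j(\go)|\le\gL\gd W$ for all $|j|\le n$.
\end{lemma}

The ratios $e^{-Y_k}/\sum_{j=1}^ne^{-Y_j}$, $1\le k\le n$, add up to one, so one of them has mean at most $1/n$. That ratio is at most $n^{-1/2}$ with probability at least $1-n^{-1/2}$. Applying this to $\go'$ and using Lemma \ref{l:stat}, we get
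\begin{equation}\label{pigeon}
\bbP\Big[e^{-Y_0}\le2n^{-1/2}e^{\gL\gd W}\sum_{0<|j|\le n}e^{-Y_j}\Big]\ge1-n^{-1/2}-o(1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:transfer}]
Let $\phi=\phi_{t_j}$, $h=|\phi'|^{(d-2)/2}$ and $\hat q_j:=q^\go+\ind_{D_j^c}$. Kelvin's identity reads $\Delta(h\,f\circ\phi)=h|\phi'|^2(\Delta f)\circ\phi$. Thus $h$ is harmonic, and under the $h$-transform of $\bP_0$ the process $\phi(B)$ is a Brownian motion run with the clock $\int|\phi'(B_s)|^2\dd s$, at least until $B$ leaves $B(0,R)$ (see \cite{Y}). Therefore
\[
Z^{\hat q_j}(0,\phi A^*)\ge\bE_0\Big[\frac{h(B_{T_{A^*}})}{h(0)}\,e^{-\int_0^{T_{A^*}}(|\phi'|^2\hat q_j\circ\phi)(B_t)\dd t};\ \sup_{t\le T_{A^*}}|B_t|\le R\Big].
\]
By \eqref{flow}, on $B(0,R)$ we have $h=1+o(1)$ and $|\phi'|^2\hat q_j\circ\phi\le(1+\eta)q_j$ with $\eta=\gL\gd^2$. By Lemma \ref{basic}(vi) and Jensen's inequality, the right side is at least
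\[
\tfrac12Z^{(1+\eta)q_j}(0,A^*)\ge\tfrac12e^{-(1+\eta)Y_j}\ge\tfrac12e^{-Y_j-\gL\gd W},
\]
where we used $Y_j\le\gL L$. Since $\mathbf v(Le_1)=0$, every point of $\phi A^*$ is within $\gL\gd W$ of $A_L$. The Markov property and Lemma \ref{basic}(i) now give
$e^{-Y_j}\le Ce^{\gL\gd W}Z^{\hat q_j}(0,A_L)$, with $C$ independent of $n$. Moreover
\[
\sum_{|j|\le n}Z^{\hat q_j}(0,A_L)=Z_L^\go\ \mu_L^\go\Big[\sum_{|j|\le n}e^{-\int_0^{T_{A_L}}\ind_{D_j^c}(B_t)\dd t}\Big].
\]
On the event $\cR$ of Lemma \ref{basic}(vi), the path spends time $1/\gL_0$ in each of about $L/3$ disjoint balls of radius $1/3$. By \eqref{sep}, each of these balls meets at most one $D_j$. So for all $j$ but at most one, the path spends time at least $L/\gL$ outside $D_j$. The last expectation is therefore at most $1+o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:stat}]
Let $\phi=\phi_{t_k}$ and $\cT=\bigcup_{|j|\le n}D_j$. We have to compare $V^{\go'}\circ\phi$ with $V^\go$ on $\cT$. Set
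\[
\eta_r:=\gd(W+r)/L\ \text{ for }r\le L,\qquad\eta_r:=W/r\ \text{ for }r>L .
\]

\emph{The coupling.} If $b$ meets $\cT$ and has radius $r\le2L$, then by \eqref{ball} the radius $\tilde r$ of $\phi b$ satisfies $|\tilde r/r-1|\le\gL\eta_r$. On the set of these balls consider the measures
\[
\Pi_1:=\alpha r^{-a}\ind_{\{1\le r\le L\}}\Pi_0,\qquad\Pi_2:=\alpha\tilde r^{-a}\ind_{\{1\le\tilde r\le L\}}\Pi_0 .
\]
The first is the intensity of the traps of radius at most $L$ that meet $\cT$. As $\Pi_0$ is invariant, the image of the second under $\phi$ is the intensity of those that meet $\phi\cT$. We use independent Poisson processes of \emph{items} of three types.
\begin{enumerate}
\item With intensity $\Pi_1\wedge\Pi_2$, put $b$ in $\go$ and $\phi b$ in $\go'$.
\item With intensity $\ind_{\{r>L\}}\Pi$, put the same trap $b$ in $\go$ and in $\go'$.
\item With intensity $(\Pi_1-\Pi_2)_+$, put $b$ in $\go$ only. With intensity $(\Pi_2-\Pi_1)_+$, put $\phi b$ in $\go'$ only.
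\end{enumerate}
The remaining traps play no role and are added independently.

Each item contributes a function $g$ to $V^{\go'}\circ\phi-V^\go$. Its \emph{size} is the power of two $\rho$ such that its trap (the one in $\go$, if there are two) has radius in $[\rho,2\rho)$. We claim that for items of size $\rho$ and $x\in\cT$,
\begin{equation}\label{item}
|g(x)|\le\rho^{-\gamma},\qquad\bbE\sum_{\text{size }\rho}|g(x)|\le\gL\eta_\rho\rho^{-a-\gamma}.
\end{equation}
Note that the $\Pi_0$-measure of the balls containing $x$ with radius in a set $I$ is $C\int_I\mathrm dr/r$. For type 1, the claim follows from $|g|\le\gL\eta_\rho\rho^{-\gamma}\ind_b$. For type 2, $g(x)\neq0$ forces $\partial b$ to pass within $\gL W$ of $x$. For type 3, the densities of $\Pi_1$ and $\Pi_2$ differ by at most $\gL\eta_rr^{-a}$, except when $r$ is within relative distance $\gL\eta_r$ of $1$ or $L$, where they differ by at most $Cr^{-a}$. This proves \eqref{item}.

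\emph{A threshold.} Let $r_*=\infty$ if $a\ge0$, and $r_*=\gd^{-2/\gamma}$ if $a<0$. Then, with sums over powers of two,
\begin{equation}\label{sums}
\sum_{\rho<r_*}\eta_\rho\rho^{-a-\gamma}\le\gL\gd^2,\qquad\sum_{\rho\ge r_*}\eta_\rho\rho^{-\theta}\le\gL\gd^4 .
\end{equation}
For the terms $\rho\le W$, use $\eta_\rho\le2\gd^2$, together with $\rho^{-\theta}\le\rho^{-\gamma}\le\gd^2$ when $\rho\ge r_*$. For the other terms, note that
$\sum_{\rho>W}\eta_\rho\rho^{-\beta}\le\gL(\gd^2W^{-\beta}+\gd L^{-\beta})$ for $\beta>0$.
By \eqref{cond}, this is at most $\gL\gd^2$ if $a\ge0$ and $\beta=a+\gamma$, and at most $\gL\gd^4$ if $a<0$ and $\beta=\theta$. In the latter case the first bound in \eqref{sums} follows too, because $\rho^{-a-\gamma}\le\gd^{-2}\rho^{-\theta}$ for $\rho<r_*$.

\emph{Items of size less than $r_*$.} First delete those of type 3. They are independent of all other items. By \eqref{jensen}, Lemma \ref{basic}(v), \eqref{item} and \eqref{sums}, the deletion lowers $Y_j(\go)$ and $Y_{j+k}(\go')$ by nonnegative amounts of mean at most $\gL L\gd^2$.

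We bound the effect of the other items by \eqref{lip}. Those of type 1 and size at most $W$ satisfy $\sum|g|\le\gL\gd^2V^\go\le\gL\gd^2$ on $\cT$, w.h.p. An item of type 1 and size $\rho>W$ contributes at most $\gL\eta_\rho\rho^{1-\gamma}$ to \eqref{lip}, and there are on average at most $\gL L\rho^{-1-a}$ of them. An item of type 2 affects only the points of $D$ within $\gL W$ of $\partial b$. By Lemma \ref{shell}, those of size $\rho$ contribute on average at most $\gL LW\rho^{-1-a-\gamma}$. By \eqref{sums} and Markov's inequality, the total effect of all the items of size less than $r_*$ is at most $\gL L\gd^2=\gL\gd W$, w.h.p.

\emph{Items of size at least $r_*$.} Let $G$ be the sum of their contributions, and let $x\in\cT$. Since $\bbE V^{\go'}(\phi x)=\bbE V^\go(x)<\infty$, the mean of $G(x)$ is minus the mean contribution of the smaller items. Hence $|\bbE G(x)|\le\gL\gd^2$. The terms of $G(x)$ are bounded by $\gd^2$, and its variance is at most $\gL\gd^4$ by \eqref{item} and \eqref{sums}. Bernstein's inequality for Poisson sums gives $|G(x)|\le\gL\gd^2$ w.o.p.

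Cover $\cT$ by polynomially many balls $Q$ of radius $\gd^2$ centered in $\cT$. The oscillation of $G$ on $Q$ is at most the total height of the traps of these items whose boundary meets $Q$ (in $\go$) or $\phi Q$ (in $\go'$). This is a Poisson sum whose terms and mean are at most $C\gd^2$, so it is at most $\gL\gd^2$ w.o.p. Thus $\sup_\cT|G|\le\gL\gd^2$ w.o.p., and $G$ contributes at most $\gL\gd W$ to \eqref{lip}.
\end{proof}

\subsection{Change of environment: proof of Proposition \ref{p:low}}
Suppose first that $\xi_-=1/2$, so that $\gL\gd W\to0$. By \eqref{Y0}, \eqref{pigeon} and Lemma \ref{l:transfer}, we have $\mu_L^\go(\mathcal D)\le3C_1n^{-1/2}$ with probability at least $1-n^{-1/2}-o(1)$. Also $\mu_L^\go(\cA_L^\xi\setminus\mathcal D)\le1/L$ by Lemma \ref{basic}(vi). Letting $n\to\infty$ concludes this case.

Otherwise we may take $\xi>1/2$, and either $\xi<\bar\xi$ or $\xi<3/(d+3)$. Set $\rho=2\sqrt d\,W$ in the first case and $\rho=1$ in the second. Let $Q$ be the set of traps with radius in $[\rho,2\rho]$ and center within distance one of $\cC_L^\xi\cap\{L/3\le x_1\le2L/3\}$. Then
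\[
\Pi(Q)\asymp LW^{d-1}\rho^{-\alpha},\qquad\text{and we set}\qquad\zeta:=\frac1{\sqrt{\Pi(Q)}\,\log L}.
\]
As in \cite{L1}, let $\tilde\go=\go\cup\hat\go$, where $\hat\go$ is an independent Poisson process of intensity $\zeta\ind_Q\Pi$. The density of the law of $\tilde\go$ with respect to $\bbP$ has second moment $\exp(\zeta^2\Pi(Q))\to1$. So the total variation distance between the two laws tends to zero.

\begin{lemma}\label{l:gain}
There is $\gep>0$ such that w.h.p.\ $Z_L^{\tilde\go}(\mathcal D\cap\cR)\le\exp(-L^\gep\gd W)\,Z_L^\go(\mathcal D)$.
\end{lemma}

\begin{proof}
W.h.p.\ $V^{\tilde\go}\le\log L$ on $D$. In that case, adding $\hat\go$ multiplies the weight of a path in $\mathcal D$ by $e^{-H}$, where $H=\int_0^{T_{A_L}}V^{\hat\go}(B_t)\dd t$. Consider a path in $\mathcal D\cap\cR$.

In the first case, $\Pi(Q)\asymp LW^{-1-a}$ is a positive power of $L$, so $\hat\go$ has at least $\zeta\Pi(Q)/2$ traps w.h.p. Each of them contains at least $W/3$ of the balls in the definition of $\cR$. Hence, for all these paths at once,
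\[
H\ge\zeta\Pi(Q)W^{1-\gamma}/\gL\ge(LW^{1-\theta})^{1/2}/\gL .
\]
This exceeds $W^2/L$ by a power of $L$, because $\xi<3/(3+\theta)$.

In the second case, the traps of $Q$ centered in one of these balls have $\Pi$-measure at least $cL$, and the path spends time at least $1/\gL_0$ in each. So the mean of $e^{-H}$ over $\hat\go$ is at most $\exp(-\zeta L/\gL)\le\exp(-(LW^{1-d})^{1/2}/\gL)$. The quantity $(LW^{1-d})^{1/2}$ exceeds $W^2/L$ by a power of $L$, because $\xi<3/(d+3)$. Fubini's theorem and Markov's inequality conclude.
\end{proof}

By \eqref{sep}, $Y_j(\tilde\go)=Y_j(\go)$ for $j\ne0$. Apply Lemma \ref{l:transfer} to $\tilde\go$, and then \eqref{pigeon} and \eqref{Y0} to $\go$. This gives $Z_L^{\tilde\go}\ge e^{-\gL\gd W}Z_L^\go(\mathcal D)$ with probability at least $1-n^{-1/2}-o(1)$. With Lemmas \ref{l:gain} and \ref{basic}(vi) we obtain
$\limsup_L\bbE[\mu_L^{\tilde\go}(\cA_L^\xi)]\le n^{-1/2}$. The same then holds for $\go$, and $n$ is arbitrary. \qed

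\subsection{Using reflection invariance: proof of Proposition \ref{p:refl}}
The letters $W$ and $D$ are now free again. Write $F=F^{q^\go}$. For a Borel set $D$, let $F_D\ge F$ be the cost for the potential equal to $q^\go$ on $D$ and to $\gl+\log L$ off $D$. Put $R':=R\log L$ and, for $1\le W\le R'$,
\[
\cT_W:=\{|x_1|\le R',\ |x_\perp|\le W\},\qquad\Sigma(W):=\big(LW^{(1-\theta)_+}\big)^{1/2}+W^{(1-\gamma)_+}.
\]

\begin{lemma}\label{l:refl}
There is an event $\Omega_W$ of probability at least $1-(\log L)^{-2}$ with the following property. Let $\sigma$ be a reflection in a hyperplane and $D$ a Borel set such that $D\cup\sigma D\subset\cT_W$ and $|\sigma p-p|\le W$ for all $p\in D$. Let $A$ be a target, $\dist(x,A)\le R'$ and $\gep>0$. Then w.o.p., either $\Omega_W$ fails or
\[
F(\sigma x,\sigma A)\le F_D(x,A)+L^\gep\Sigma(W).
\]
\end{lemma}

\begin{proof}
Call a trap large if $r>W$, and let $J(b)$ be as in Lemma \ref{shell}. By that lemma,
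\[
\bbE\sum_{b\in\go\text{ large}}r^{-2\gamma}J(b)^2\le CR'W^2\int_W^\infty r^{-2-\theta}\log(2r/W)\dd r\le\gL LW^{1-\theta}.
\]
Let $\Omega_W$ be the event that this sum is at most $(\log L)^2$ times its mean. It does not depend on $\sigma$.

Let $\mathcal G$ be the $\sigma$-field generated by the unordered pairs $\{b,\sigma b\}$, for $b\in\go$ large. The intensity $\Pi$ is invariant under $\sigma$. So, given $\mathcal G$, the large traps are obtained by choosing one member of each pair with independent fair coins, and $\go$ and $\sigma\go$ have the same conditional law. In particular
\begin{equation}\label{same}
\bbE[F_D(x,A)\mid\mathcal G]=\bbE[F_{\sigma D}(\sigma x,\sigma A)\mid\mathcal G].
\end{equation}

Let $f$ be the conditional mean of $F_D(x,A)$ given all the large traps. By Lemma \ref{small}, $|F_D(x,A)-f|\le L^{\gep/2}\Sigma(W)$ w.o.p. Replacing $b$ by $\sigma b$ changes the potential by at most $r^{-\gamma}$, and only at points $p\in D$ with $\ind_b(p)\ne\ind_b(\sigma p)$. Such points are within $W$ of both $\partial b$ and $\partial(\sigma b)$. By \eqref{lip} and Lemma \ref{shell}, flipping one coin changes $f$ by at most
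\[
\gL r^{-\gamma}\min(J(b),J(\sigma b)).
\]
The sum of the squares of these bounds is $\mathcal G$-measurable, and it is at most $\gL LW^{1-\theta}$ on $\Omega_W$. The Azuma--Hoeffding inequality, applied given $\mathcal G$, shows that w.o.p.\ either $\Omega_W$ fails or $|f-\bbE[f\mid\mathcal G]|\le\gL\Sigma(W)$.

The same estimates hold for $F_{\sigma D}(\sigma x,\sigma A)$. We conclude with \eqref{same} and $F\le F_{\sigma D}$.
\end{proof}

Let $d_A(x):=\dist(x,A_L)$ and $L_0:=d_A(0)$, and define the excess length
\[
\exc(x):=|x|+d_A(x)-L_0\ge|x|-x_1 .
\]
If $\exc(x)\le2h$, then $|x|\le L+2h$ and $\big|x-|x|e_1\big|^2=2|x|(|x|-x_1)\le4h(L+2h)$. Hence
\begin{equation}\label{ellipse}
\cE_h:=\{\exc\le2h\}\text{ lies within distance }W_h:=C\sqrt{h(L+h)}\text{ of the segment }[0,Le_1].
\end{equation}
For $1\le h\le2R$, let $\mathcal M_h$ be the event that $\max_{t\le T_{A_L}}\exc(B_t)\in[h,2h]$.

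\begin{lemma}\label{l:layer}
Let $W=10W_h$ and $\gep>0$. W.o.p., either $\Omega_W$ fails or
\[
\mu_L^\go(\mathcal M_h)\le\exp\big(-ch+3L^\gep\Sigma(W)\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal U=(\mathbb Z\cap[0,L_0])\cup\{L_0\}$. For $u\in\mathcal U$, put $v=L_0-u$ and define stopping times as follows. Let $\tau$ be the first time at which $|B|=u$, and $\tau'$ the first later time at which $|B-B_\tau|=h/4$. Let $\rho_0$ be the first time from $\tau'$ on at which $d_A(B)=v$. Let $\rho_{i+1}$ be the first return to $\{d_A=v\}$ after a visit to $\{d_A=v+1\}$ that follows $\rho_i$.

A path in $\mathcal M_h$ visits a point $z$ with $\exc(z)=h$. Take the largest $u\in\mathcal U$ with $u\le|z|$. Then $|z|-u$ and $d_A(z)-v$ are nonnegative and add up to $h$. The path goes from $B_\tau$ to $z$ and then to $\{d_A=v\}$, and this portion has diameter at least $h/2$. So $\rho_0\le T_{A_L}$ for this $u$. Before $\tau$ the path stays in $D:=\cE_h\cap B(0,u)$. After the last $\rho_i\le T_{A_L}$ it stays in $D':=\cE_h\cap\{d_A\le v+1\}$.

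Killing at rate $\gl$ gives a factor $Ce^{-ch}$ between $\tau$ and $\tau'$, and a factor $1-c$ between $\rho_i$ and $\rho_{i+1}$. Summing over $u$ and $i$, the strong Markov property and Lemma \ref{basic}(i) give
\begin{equation}\label{decomp}
Z_L^\go(\mathcal M_h)\le e^{\gL-ch}\max_{u,w,w'}\exp\big(-F_D(0,w)-F_{D'}(w',A_L)\big).
\end{equation}
Here $w$ and $w'$ run over deterministic $1$-nets, of polynomial size, of $\cE_h\cap\{|x|=u\}$ and $\cE_h\cap\{d_A=v\}$.

We now reflect both $w$ and $w'$ onto $ue_1$. Nothing needs to be done for $w$ if $w=ue_1$, nor for $w'$ if $w'=ue_1$ or $v=0$. Otherwise let $\sigma$ be the reflection exchanging $w$ and $ue_1$; it fixes $0$. By \eqref{ellipse}, each $p\in\cE_h$ is within $2W_h$ of $|p|e_1$. So $\sigma$ moves $te_1$ by at most $2W_ht/u$, and moves the points of $D$ by at most $6W_h$.

The reflection $\sigma'$ exchanging $w'$ and $ue_1$ preserves $A_L$. For the ball, it fixes $Le_1$, and the same argument with center $Le_1$ shows that it moves the points of $D'$ by at most $8W_h$. For the half-space, its mirror is parallel to $e_1$ and within $W_h$ of the axis, so the same bound holds.

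Lemma \ref{l:refl} therefore applies to both terms. With Lemma \ref{basic}(ii) it gives, for all $u,w,w'$,
\[
F_D(0,w)+F_{D'}(w',A_L)+2L^\gep\Sigma(W)\ge F(0,ue_1)+F(ue_1,A_L)\ge-\log Z_L^\go-\gL_0 .
\]
Inserting this in \eqref{decomp} proves the lemma.
\end{proof}

Now let $\max(\frac34,\frac3{3+\theta},\frac1{1+\gamma})<\xi<1$ and $h_0=L^{2\xi-1}$. The condition on $\xi$ gives
\[
\tfrac12\big(1+\xi(1-\theta)_+\big)<2\xi-1,\qquad\xi(1-\gamma)_+<2\xi-1 .
\]
So $\Sigma(\sqrt{Lh})/h$ is at most a negative power of $L$ at $h=h_0$, and it decreases in $h$. Since $W_h\le\gL\sqrt{Lh}$, for small $\gep$ we have $L^\gep\Sigma(10W_h)=o(h)$ uniformly in $h\in[h_0,2R]$.

Apply Lemma \ref{l:layer} to the $O(\log L)$ values $h=2^ih_0\le2R$; the corresponding events $\Omega_W$ all hold w.h.p. As $\exc\le2R$ on $B(0,R)$, Lemma \ref{basic}(vi) handles larger values of the excess. Thus w.h.p.\ the path stays in $\cE_{h_0}$ with $\mu_L^\go$-probability $1-o(1)$. By \eqref{ellipse} it then stays within $CL^\xi$ of the axis, so $\xi_1\le\xi$. \qed

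\subsection{Going around the large traps: proof of Proposition \ref{p:avoid}}
Assume $a>0$, and set $\xi:=\max(\frac34,\frac1{1+a})$ and $\chi:=2\xi-1\in[\frac12,1)$. Fix integers $N\ge13$ and $n\ge1$. Let $K:=\lceil L^{1/(N+n)}\rceil$ and
\begin{gather*}
\ell_j:=K^{N+j},\qquad s(t):=K^{N-6}\max(1,t/\ell_0)^\chi,\qquad s_j:=s(\ell_j),\\
r_0:=K^{N-13},\qquad r_j:=\sqrt{\ell_js_j}=K^{N-3+\xi j}\quad(j\ge1).
\end{gather*}
Then $L\le\ell_n\le2L$. Also $s(t)/t$ decreases in $t$ and $s_j/\ell_j\le K^{-6}$. For $j\ge1$, the ratio $r_j/\ell_j$ decreases in $j$ and is at most $K^{-3}$. A trap has \emph{level} $j\ge1$ if its radius is in $(r_{j-1},r_j]$. Let $F_k$ be the cost computed from $q^\go$ after deleting from $\go$ all traps of radius larger than $r_k$.

Let $\Cyl(x,e;l,w)$ be the cylinder with center $x$, unit direction $e$, half-length $l$ and radius $w$. For $1\le j\le n$, the mean number of traps of radius larger than $r_{j-1}$ that meet $\Cyl(x,e;2K^3\ell_j,2K^3r_j)$ is at most
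\begin{equation}\label{mean}
CK^{3d}\ell_jr_j^{d-1}r_{j-1}^{-\alpha}\le CK^{3d+11\alpha}\ell_jr_j^{-1-a}\le CK^{3d+11\alpha+3+3a-aN}\le1/K .
\end{equation}
Here we used $a>0$ and $\xi(1+a)\ge1$, and we fix $N$ large, depending only on $d$ and $\alpha$. A union bound over a net shows that w.o.p., for all $x\in B(0,L^3)$, all $e$ and all $1\le j\le n$,
\begin{equation}\label{sparse}
\text{at most $\log L$ traps of level $j$ meet }\Cyl(x,e;K^3\ell_j,K^3r_j).
\end{equation}

For a constant $\kappa\ge1$, call $x$ \emph{$(k,e,\kappa)$-clear} if for each $1\le j\le k$ no trap of level $j$ meets $\Cyl(x,e;\kappa\ell_j,\kappa K^2r_j)$. We need three facts about this notion.
\begin{enumerate}
\item[(C1)] A given point is $(k,e,\kappa)$-clear w.h.p.
\item[(C2)] If $x$ is $(k,e,3\kappa)$-clear, $|x-x'|\le1$ and $|e-e'|\le K^2r_k/\ell_k$, then $x'$ is $(k,e',\kappa)$-clear. For $k=0$ all points are clear.
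\item[(C3)] Under \eqref{sparse}, every segment in $B(0,L^3)$ of direction $e$ and length $\ell_k(\log L)^2$ contains a $(k,e,\kappa)$-clear point.
\end{enumerate}
The first follows from \eqref{mean}, and the second is an inclusion of cylinders. For the third, the traps of level $k$ exclude at most $\log L$ intervals of length $C\ell_k$. This leaves an interval of length $\ell_k\ge\ell_{k-1}(\log L)^2$, in which we repeat the argument at level $k-1$, and so on.

\begin{proposition}\label{p:ind}
For each $0\le k\le n$ there are a constant $\kappa$ and a deterministic $m=m(k,L)\in[c,\gL]$ such that w.o.p., for all $x\in B(0,L^3)$, all $e$, all $0\le t\le\ell_{k+2}$ and $y=x+te$,
\begin{align}
F_k(x,y)&\ge mt-\gL s(t),\label{L}\\
F_k(x,y)&\le mt+\gL s(t\vee\ell_k)\qquad\text{if $x$ and $y$ are $(k,e,\kappa)$-clear.}\label{U}
\end{align}
\end{proposition}

We first deduce Proposition \ref{p:avoid}. Note that \eqref{L} implies, for $j\le k+1$ and $x,y\in B(0,2L^2)$,
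\begin{equation}\label{L2}
F_k(x,y)\ge m|x-y|-\gL s_j(1+|x-y|/\ell_j).
\end{equation}
To see this, apply Lemma \ref{basic}(iv) repeatedly, each time to a sphere around the last point found, with radii $\ell_j,\dots,\ell_j$ and a remainder adding up to $|x-y|$. Points outside $B(0,2L^2)$ can be ignored below: reaching them from $B(0,L^2)$ costs at least $cL^2$, far more than any cost we compare with.

\begin{proof}[Proof of Proposition \ref{p:avoid}]
Take $k=n$. By (C1) and \eqref{U}, $F_n(0,A_L)\le mL+\gL s_n$ w.h.p. Use \eqref{L2}, and Lemma \ref{basic}(iv) for the sphere of radius $d_A(z)$ around $z$, to get
\[
F_n(0,z)+F_n(z,A_L)\ge mL+\tfrac m2\exc(z)-\gL s_n\qquad(|z|\le L^2/2).
\]
For $|z|>L^2/2$ the left side is at least $cL^2$. By Lemma \ref{basic}(iii), the path measure of $F_n$ gives probability at least $1-1/L$ to staying in $\{\exc<Ks_n\}$. By \eqref{ellipse}, this set is within $Kr_n$ of $[0,Le_1]$. By \eqref{mean}, w.h.p.\ no deleted trap meets it, and then restoring the deleted traps can only increase that probability. Since $Kr_n\le K^NL^\xi$, we get $\xi_1\le\xi+N/(N+n)$. Now let $n\to\infty$.
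\end{proof}

We prove Proposition \ref{p:ind} by induction on $k$. As in \cite{BSS,AB}, concentration at one scale comes from resampling slabs at the previous one. The extra difficulty is that \eqref{U} is available only for clear points. We use three lemmas. The first turns concentration into linear growth, by an isotropy argument of the kind used in \cite{HN}.

Given $k$ and $\kappa$, let $\bbP_t$ be $\bbP$ conditioned on $0$ and $te_1$ being $(k,e_1,\kappa)$-clear. It is the law of $\go$ after deleting the traps in a deterministic set, and $\bbP_t\le2\bbP$ by (C1). Let $g(t):=\bbE_t[F_k(0,te_1)]$ and $\tilde s(t):=s(t\vee\ell_k)$.

\begin{lemma}\label{l:lin}
Suppose that $|F_k(0,te_1)-g(t)|\le\gL\tilde s(t)$ w.o.p.\ under $\bbP_t$, uniformly in $t\le\ell_{k+2}$. Then Proposition \ref{p:ind} holds for this $k$, with the constant $3\kappa$ and $m=g(\ell_{k+2})/\ell_{k+2}$, provided $s$ is replaced by $\tilde s$ in \eqref{L}.
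\end{lemma}

\begin{proof}
Lemma \ref{basic}(i) gives $m\in[c,\gL]$. Deleting traps lowers $F_k$, so the lower bound in the hypothesis also holds under $\bbP$. We use invariance under isometries, a net of mesh $L^{-3}$, Lemma \ref{basic}(i)--(ii) and (C2). For each $t$, w.o.p., for all $x\in B(0,L^3)$ and all $e$, this gives
\begin{equation}\label{unif}
\begin{aligned}
F_k(x,x+te)&\ge g(t)-\gL\tilde s(t),\\
F_k(x,x+te)&\le g(t)+\gL\tilde s(t)\quad\text{if both points are $(k,e,3\kappa)$-clear.}
\end{aligned}
\end{equation}
Let $t+t'\le\ell_{k+2}$ and $y=(t+t')e_1$. Pick an environment in which \eqref{unif} holds for $t$, $t'$ and $t+t'$, and in which $0$, $te_1$ and $y$ are clear. The triangle inequality bounds $g(t+t')$ from above. Lemma \ref{basic}(iv), used twice, gives $z,z'$ with $|z|=t$, $|y-z'|=t'$ and $F_k(0,y)\ge F_k(0,z)+F_k(z',y)-2\gL_0$. This bounds $g(t+t')$ from below. Together,
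\[
|g(t+t')-g(t)-g(t')|\le\gL\tilde s(t+t').
\]
Since $\tilde s(t)/t$ decreases, successive halving gives $|g(t)-mt|\le\gL\tilde s(t)$ for $t=2^{-i}\ell_{k+2}\ge1/2$. Any $t\le\ell_{k+2}$ is a sum of $O(\log L)$ such lengths and a remainder at most one, so the bound holds for all $t$. Repeating the net argument with a net in $t$ as well finishes the proof.
\end{proof}

For the next two lemmas, assume Proposition \ref{p:ind} for some $k<n$, with $m$ and $\kappa$. Let $\Omega$ be the event on which \eqref{sparse}, \eqref{L} and \eqref{U} hold. Write
\[
F=F_{k+1},\quad\ell=\ell_{k+1},\quad r=r_{k+1},\quad\bar s=s_{k+1}=r^2/\ell,\quad p=\lceil(\log L)^2\rceil .
\]
As $F\ge F_k$, the bound \eqref{L2} holds for $F$. Put $X(x,y):=F(x,y)-m(y_1-x_1)$. Since $\gL s_j/\ell_j\le m/2$, we get for $j\le k+1$
\begin{equation}\label{X}
X(x,y)\ge\tfrac m2\big(|y-x|-(y_1-x_1)\big)-\gL s_j\big(1+|y_1-x_1|/\ell_j\big).
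\end{equation}
In both lemmas $\go\in\Omega$ and $x,y\in B(0,L^2)$.

\begin{lemma}\label{l:detour}
If $x$ and $y=x+te$ are $(k+1,e,3\kappa)$-clear and $0\le t\le\ell(\log L)^3$, then $F(x,y)\le mt+\gL\bar s$.
\end{lemma}

\begin{lemma}\label{l:exit}
If $y_1-x_1=p\ell$ and $X(x,y)\le K^3\bar s$, then there is a $(k+1,e_1,9\kappa)$-clear point $u$ with $x_1\le u_1\le y_1$ and $F(x,u)+F(u,y)\le F(x,y)+\bar s$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:detour}]
Consider a segment $[u,v]$ of length at most $2\ell(\log L)^3$ whose ends are $(k,e',\kappa)$-clear, where $e'$ is its direction. By \eqref{U} and \eqref{L2},
\[
F_k(u,z)+F_k(z,v)-F_k(u,v)\ge\tfrac m2\big(|u-z|+|z-v|-|u-v|\big)-\gL\bar s .
\]
Since $\bar s=r^2/\ell$, this exceeds $\gL_0$ once $z$ is at distance at least $\gL_1r$ from the segment, for a suitable power $\gL_1$ of $\log L$. Say that a trap of level $k+1$ \emph{blocks} the segment if it comes within $\gL_1r$ of it. By Lemma \ref{basic}(iii), an unblocked segment satisfies
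\begin{equation}\label{free}
F(u,v)\le F_k(u,v)+1\le m|u-v|+\gL\bar s .
\end{equation}
If $t\le\ell$, the segment $[x,y]$ is unblocked because $x$ is clear, and we are done.

Let $t>\ell$. Fix a unit vector $f\perp e$ and put $\gL_2=\gL_1(\log L)^4$. For $0\le i\le\lceil\log L\rceil$, (C3) provides a $(k,e,3\kappa)$-clear point
\[
z_i=x+t_ie+i\gL_2rf,\qquad|t_i-t/2|\le\ell_k(\log L)^2 .
\]
The broken line $xz_iy$ has length at most $t+\gL\bar s$, and the directions of its two segments are within $\gL r/\ell$ of $e$. By (C2), \eqref{free} applies to each of them if it is unblocked.

As $x$ and $y$ are clear, a blocking trap lies in $\{z:\ \ell<(z-x)\cdot e<t-\ell\}$. At abscissa $h\in[\ell/2,t-\ell/2]$, the $i$-th broken line has height
\[
i\gL_2r\,\frac{2\min(h,t-h)}t\,\big(1+O(\gL/K)\big).
\]
In this range, distinct lines are thus at distance at least $\gL_2r/(2(\log L)^3)>(2\gL_1+2)r$. So a trap blocks at most one line. By \eqref{sparse} there are more lines than blocking traps. We conclude by applying \eqref{free} and the triangle inequality along an unblocked line.
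\end{proof}

\begin{proof}[Proof of Lemma \ref{l:exit}]
We descend through the levels $j=k+1,\dots,1$. At level $j$ we are given $x',y'$ with
\begin{equation}\label{desc}
y_1'-x_1'=P\ell_j,\qquad X(x',y')\le\tfrac14PK^3s_j,\qquad P\in\{p,K\}.
\end{equation}
At the top level these are $x,y$, with $P=p$. Apply Lemma \ref{basic}(iv) to successive hyperplanes. We get points $z_0=x',z_1,\dots,z_P=y'$, with first coordinates spaced by $\ell_j$, such that
\begin{equation}\label{chain}
\sum_iX(z_{i-1},z_i)\le X(x',y')+P\gL_0 .
\end{equation}
By \eqref{X} each term is at least $-\gL s_j$. Hence at least half of the terms are at most $K^3s_j$. By \eqref{X} again, $\sum_i(|z_i-z_{i-1}|-\ell_j)\le CPK^3s_j$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{transv}
\sum_i|(z_i-z_{i-1})_\perp|\le CPK^{3/2}r_j\le CK^{5/2}r_j .
\end{equation}
So the cylinders $\Cyl(z_i,e_1;10\kappa\ell_j,10\kappa K^2r_j)$ all lie in one cylinder of the kind in \eqref{sparse}. A trap of level $j$ meets a bounded number of them, so only $O(\log L)$ of them meet such a trap.

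We can therefore choose $i$ such that the cylinder at $z_{i-1}$ meets no trap of level $j$ and $X(z_{i-1},z_i)\le K^3s_j$. Since $s_j=K^\chi s_{j-1}$ with $\chi<1$, the pair $z_{i-1},z_i$ satisfies \eqref{desc} at level $j-1$, with $P=K$.

Let $u$ be the point $z_{i-1}$ chosen at level $1$. For $j\ge2$, it differs from the point chosen at level $j$ by at most $\ell_j$ in the first coordinate. By \eqref{transv}, it differs from it transversally by at most $CK^{5/2}r_{j-1}\le K^2r_j$. Hence $u$ is $(k+1,e_1,9\kappa)$-clear. Finally, \eqref{chain} and the triangle inequality at each level give $F(x,u)+F(u,y)\le F(x,y)+\gL K$, and $\gL K\le\bar s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ind}]
For $k=0$ we have $\bbP_t=\bbP$ and $\tilde s=s$. Lemma \ref{small} bounds the deviation of $F_0(0,te_1)$ from its mean by $K^{1/2}\sqrt{(t\vee\ell_0)r_0}\le s(t)$, w.o.p. Lemma \ref{l:lin} then gives the result.

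Now assume the result for $k$, and keep the notation above. Let $t\le\ell_{k+3}=K^2\ell$ and $y=te_1$. Let $\Omega_t$ be the part of $\Omega$ on which $0$ and $y$ are $(k+1,e_1,9\kappa)$-clear. By (C3) we can divide $[0,y]$ at clear points into at most $1+t/\ell$ pieces to which Lemma \ref{l:detour} applies. Together with \eqref{X}, this gives
\begin{equation}\label{apriori}
|X(0,y)|\le\gL\bar s(1+t/\ell)\le\gL K^2\bar s\qquad\text{on }\Omega_t .
\end{equation}
Partition space into the slabs $S_i=\{i\ell\le x_1<(i+1)\ell\}$, $0\le i\le t/\ell$, with the first and the last extended to infinity. We claim that if $\go,\go'\in\Omega_t$ differ only by traps centered in one slab $S_i$, then the corresponding costs satisfy
\begin{equation}\label{infl}
F'(0,y)\le F(0,y)+\gL\bar s .
\end{equation}

We choose two points $u$ and $v$, using the environment $\go$. If $i<3p$, let $u=0$. Otherwise apply Lemma \ref{basic}(iv) to the hyperplanes $x_1=(i-2p)\ell$ and $x_1=(i-p)\ell$. By \eqref{X} and \eqref{apriori}, the two points obtained satisfy the hypothesis of Lemma \ref{l:exit}, and we let $u$ be the point it provides. If $(i+3p)\ell>t$, let $v=y$. Otherwise obtain $v$ in the same way from the pair $u,y$ and the hyperplanes $x_1=(i+p)\ell$ and $x_1=(i+2p)\ell$. In all cases
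\begin{equation}\label{three}
F(0,u)+F(u,v)+F(v,y)\le F(0,y)+3\bar s .
\end{equation}
By \eqref{X} and \eqref{apriori}, each of $X(0,u)$, $X(u,v)$ and $X(v,y)$ is at most $\gL K^2\bar s$.

If $u\ne0$, the two potentials differ only at points $z$ with $z_1\ge u_1+\ell$. For these points, \eqref{L2} gives
\[
F(0,z)+F(z,u)\ge mu_1+m\ell-\gL K^2\bar s\ge F(0,u)+\gL_0,
\]
because $\bar s\le K^{-6}\ell$. By Lemma \ref{basic}(iii), $F'(0,u)\le F(0,u)+1$. This is trivial if $u=0$. In the same way $F'(v,y)\le F(v,y)+1$.

The points $u,v$ are $(k+1,e_1,9\kappa)$-clear in $\go'$ as well, since each is either an endpoint or at distance at least $(p-1)\ell$ from $S_i$. Unless $(u,v)=(0,y)$ we have $v_1-u_1\ge\ell$, and then \eqref{X} shows that the direction of $v-u$ is within $\gL Kr/\ell$ of $e_1$. In all cases $|u-v|\le7p\ell$. By (C2), Lemma \ref{l:detour} applies in $\go'$. With \eqref{L2} in $\go$, it gives
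\[
F'(u,v)\le m|u-v|+\gL\bar s\le F(u,v)+\gL\bar s .
\]
The triangle inequality and \eqref{three} now yield \eqref{infl}.

Let $\bbP_t$ be the conditioned law with parameters $k+1$ and $9\kappa$. Under $\bbP_t$ the slabs are independent, and $\Omega_t$ holds w.o.p. Consider the martingale obtained from $F(0,y)$ by revealing the slabs one by one. Its increments are bounded by $L^2$. By \eqref{infl}, used in both directions, and Markov's inequality, they are bounded by $\gL\bar s$ w.o.p. Truncating them at this level and recentering changes the sum by $O(L^{-h})$ in mean, for every $h$. The Azuma--Hoeffding inequality therefore gives, w.o.p.,
\[
|F(0,y)-\bbE_tF(0,y)|\le\gL\bar s\sqrt{1+t/\ell}\le\gL s(t\vee\ell),
\]
where we used $\chi\ge1/2$.

Lemma \ref{l:lin} now provides a number $m'$ for which, at level $k+1$, \eqref{U} holds, and \eqref{L} holds for $t\ge\ell$. By \eqref{apriori} with $t=\ell_{k+3}$, we have $|m'-m|\le\gL\bar s/\ell$. For $t\le\ell$ we have $t\bar s/\ell\le s(t)$, so that $F_{k+1}\ge F_k\ge mt-\gL s(t)\ge m't-\gL s(t)$. This completes the induction.
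\end{proof}

\subsection{Proof of Theorem \ref{main}}
The lower bound is Proposition \ref{p:low}. If $\gamma\ge a$, then $\theta\le3\gamma$, so $\bar\xi=3/(3+\theta)\ge1/(1+\gamma)$ and the upper bound is Proposition \ref{p:refl}. If $\gamma<a$, then $a>0$ and $\bar\xi=1/(1+a)$, and the upper bound is Proposition \ref{p:avoid}. Finally, $\bar\xi\ge3/4$ exactly when $a\le1/3$ and $\theta\le1$. \qed

\appendix
\section{Estimates}

The estimates in the first lemma are of a classical kind (see \cite[Chapter 5]{S}). We prove them to keep track of the dependence on $L$.

\begin{lemma}\label{basic}
For large $L$, the following hold for every admissible $q$ and every target $A$, with $F=F^q$ and $\mu=\mu^q_{x,A}$. The constants depend only on $d$ and $\gl$.
\begin{enumerate}
\item[(i)] $c\dist(x,A)-C\le F(x,A)\le C+\gL_0\dist(x,A)$, and $|F(x,A)-F(x',A)|\le\gL_0(1+|x-x'|)$.
\item[(ii)] $F(x,A)\le F(x,z)+F(z,A)+\gL_0$, and $|F(x,z)-F(z,x)|\le\gL_0$.
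\item[(iii)] Let $\dist(x,A)\le L^3$, and let $S$ be a closed set with $F(x,z)+F(z,A)\ge F(x,A)+\gL_0$ for all $z\in S$. Then $\mu(T_S\le T_A)\le1/L$. In particular $F^{q'}(x,A)\le F(x,A)+1$ if $q'=q$ off $S$.
\item[(iv)] Let $y$ be a point or a target within distance $L^3$ of $x$. If every continuous path from $x$ to $y$ meets the closed set $S$, then some $z\in S$ satisfies $F(x,z)+F(z,y)\le F(x,y)+\gL_0$.
\item[(v)] $\mu[T_A]\le\gL_0(1+\dist(x,A))$, and $\mu[\int_0^{T_A}\ind_S(B_t)\dd t]\le\gL_0(1+\diam S)$ for every Borel set $S$.
\item[(vi)] If $x=0$ and $\dist(0,A)\le L$, the path leaves $B(0,R)$ before $T_A$ with $\mu$-probability at most $1/L$. Moreover, let $\tau_i$ be the hitting time of $\{x_1=i\}$, and let $\cR$ be the event that for every integer $i\in[L/3,2L/3]$ the path stays in $B(B_{\tau_i},1/3)$ during $[\tau_i,\tau_i+1/\gL_0]$. Then $\mu^q_{0,A_L}(\cR)\ge1-1/L$.
\end{enumerate}
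\end{lemma}

\begin{proof}
Let $M=(\log L)^2$ and $u=Z^q(\cdot,A)$. We first show that
\begin{equation}\label{harnack}
u(x)\le e^{CM(1+|x-x'|)}u(x').
\end{equation}
It is enough to treat $|x-x'|\le1$. If $\dist(x',A)\le4$, then $u(x')\ge e^{-M}\bP_{x'}(T_A\le1)\ge ce^{-M}$, while $u(x)\le1$. Otherwise let $\tau$ be the exit time of $B(x',2)$. The Poisson kernel gives $u(x)\le\bE_x[u(B_\tau)]\le C\bE_{x'}[u(B_\tau)]$. Under $\bP_{x'}$, $\tau$ and $B_\tau$ are independent, so $u(x')\ge ce^{-M}\bE_{x'}[u(B_\tau)]$. This proves \eqref{harnack}.

(i) The lower bound holds because the exit time $\tau$ of a ball of radius $s$, from its center, satisfies $\bE[e^{-\gl\tau}]\le Ce^{-cs}$. If $s=\dist(x,A)\le1$, then $A$ is hit by time $s^2$ with probability at least $c$, so $F(x,A)\le C+Ms^2$. The rest follows from \eqref{harnack}.

(ii) The first bound is the Markov property at $T_{B(z,1)}$ together with \eqref{harnack}. The Green function of $-\frac12\Delta+q$ from $x$, integrated over $B(z,1)$, lies between $ce^{-M}Z^q(x,z)$ and $Z^q(x,z)/\gl$. Integrate also over $B(x,1)$, and use \eqref{harnack} and the symmetry of the Green function.

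(iii) Let $I=F(x,A)+\gL_0\le L^4$, and let $z$ run over a maximal $1$-separated subset of $S$. By the Markov property and \eqref{harnack},
\begin{align*}
u(x)\mu(T_S\le T_A)&\le e^{CM}\sum_zZ^q(x,z)u(z)\\
&\le e^{CM}\sum_z\min\big(e^{-I},Ce^{-c|z-x|}\big)\le e^{CM}(1+I)^de^{-I}.
\end{align*}
This is at most $u(x)/L$. The last assertion follows by keeping only the paths that avoid $S$.

(iv) If $y$ is a point and $S$ meets $B(y,1)$, take $z$ in the intersection and use \eqref{harnack} and the proof of (ii). In all other cases $S$ is hit no later than the target, and the claim follows from (iii).

(v) The first bound follows from $\mu(T_A>t)\le e^{-\gl t}/u(x)$ and \eqref{harnack}. For the second we may assume $S$ compact. Apply the Markov property at $T_S$ and when the time spent in $S$ reaches $t$. The $\mu$-probability of spending more than $t$ in $S$ is then at most
$e^{-\gl t}\sup_Su/\inf_Su\le e^{-\gl t+CM(1+\diam S)}$.

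(vi) The paths leaving $B(0,R)$ have total weight at most $Ce^{-cR}$, whereas $u(0)\ge e^{-CML}$. By the Markov property and \eqref{harnack}, the condition defining $\cR$ fails at a given $i$ with probability at most $e^{CM-c\gL_0}$.
\end{proof}

\begin{lemma}\label{small}
Let $U:\R^d\to[0,\infty]$ be a deterministic Borel function and $1\le\rho\le L^2$. Let $V_\rho$ be the potential of the traps of radius at most $\rho$, and $q=\gl+\min(U+V_\rho,\log L)$. Let $A$ be a target, $t=\dist(x,A)$ and $\gep>0$. Then w.o.p., uniformly in $U,\rho,x,A$,
\[
|F^q(x,A)-\bbE F^q(x,A)|\le L^\gep v,\qquad v:=\big((1+t)\rho^{(1-\theta)_+}\big)^{1/2}+\rho^{(1-\gamma)_+}.
\]
\end{lemma}

\begin{proof}
Write $F=F^q(x,A)$, and let $\nabla_bF$ be its increase when the trap $b$ is added. Let $T^b$ be the time spent in $b$ before $T_A$. By \eqref{jensen} and Lemma \ref{basic}(v),
$0\le\nabla_bF\le r^{-\gamma}\mu[T^b]\le\gL r^{1-\gamma}$ for $r\le\rho$. Since $\int\mu[T^b]\dd o=Cr^d\mu[T_A]$, we get
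\[
\int(\nabla_bF)^2\,\Pi(\mathrm db)\le\gL(1+t)\int_1^\rho r^{-\theta}\dd r .
\]
Thus the bounded variable $X=(F-\bbE F)/(\gL v)$ satisfies $|\nabla_bX|\le1$ and $\int(\nabla_bX)^2\dd\Pi\le1$. The Poincar\'e inequality for Poisson processes \cite[Theorem 18.7]{LP} states that $\operatorname{Var}f\le\bbE\int(\nabla_bf)^2\dd\Pi$ for square integrable $f$. With $f=X^p$ it gives
\[
\bbE X^{2p}\le(\bbE X^p)^2+p^2\,\bbE(1+|X|)^{2p-2}\le(\bbE X^p)^2+\tfrac12\bbE X^{2p}+C_p .
\]
By induction over powers of two, each moment of $X$ is bounded by a universal constant. Markov's inequality concludes.
\end{proof}

\begin{lemma}\label{shell}
Let $1\le W\le R'$ and let $b=B(o,r)$ with $r\ge W$. Let $J(b)$ be the Lebesgue measure of $\{|t|\le2R':\dist(te_1,\partial b)\le3W\}$. The points of $\{|x_1|\le R',|x_\perp|\le W\}$ within $W$ of $\partial b$, if there are any, are covered by two sets $S$ with $1+\diam S\le CJ(b)$. Moreover
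\[
\int J(b)\dd o\le CR'Wr^{d-1},\qquad\int J(b)^2\dd o\le CR'W^2r^{d-1}\log(2r/W).
\]
\end{lemma}

\begin{proof}
The first coordinates of these points lie in $\{|t|\le R':\dist(te_1,\partial b)\le2W\}$. This set consists of at most two intervals, and its $W$-neighborhood is contained in the set defining $J(b)$. This proves the covering claim.

The first integral is $4R'$ times the volume of a spherical shell of thickness at most $6W$. For the second, let $h=|o_\perp|$. The whole axis meets the shell in a set of length
\[
j(h)\le CW\sqrt{\frac r{|r-h|+W}}\ \ind_{\{h\le r+3W\}} .
\]
We have $J(b)\le j(h)$ and $\int J(b)\dd o_1=4R'j(h)$. So the second integral is at most $CR'\int j(h)^2h^{d-2}\dd h$, which gives the stated bound.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} S. Armstrong and A. Bou-Rabee, \emph{Fluctuation bounds for rotationally invariant first-passage percolation}, arXiv:2610.42124.
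\bibitem{BSS} R. Basu, V. Sidoravicius and A. Sly, \emph{Rotationally invariant first passage percolation: Breaking the $n/\log n$ variance barrier}, arXiv:2604.01214.
\bibitem{BK} G. Ben Arous and P. Kivimae, \emph{Wandering exponents and the free energy of the high-dimensional elastic polymer}, arXiv:2605.05631.
\bibitem{DEP} B. Dembin, D. Elboim and R. Peled, \emph{Minimal surfaces in strongly correlated random environments}, arXiv:2504.10379.
\bibitem{HN} C. D. Howard and C. M. Newman, \emph{Geodesics and spanning trees for Euclidean first-passage percolation}, Ann. Probab. \textbf{29} (2001), 577--623.
\bibitem{L1} H. Lacoin, \emph{Superdiffusivity for Brownian motion in a Poissonian potential with long range correlation I: Lower bound on the volume exponent}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 1010--1028; arXiv:1104.1944.
\bibitem{L2} H. Lacoin, \emph{Superdiffusivity for Brownian motion in a Poissonian potential with long range correlation II: Upper bound on the volume exponent}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 1029--1048. Statements are quoted from arXiv:1107.1106.
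\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LNP} C. Licea, C. M. Newman and M. S. T. Piza, \emph{Superdiffusivity in first-passage percolation}, Probab. Theory Related Fields \textbf{106} (1996), 559--591.
\bibitem{NP} C. M. Newman and M. S. T. Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. \textbf{23} (1995), 977--1005.
\bibitem{P} M. Petermann, \emph{Superdiffusivity of directed polymers in random environment}, Ph.D. thesis, Universit\"at Z\"urich, 2000.
\bibitem{S} A.-S. Sznitman, \emph{Brownian Motion, Obstacles and Random Media}, Springer, 1998.
\bibitem{W1} M. V. W\"uthrich, \emph{Superdiffusive behavior of two-dimensional Brownian motion in a Poissonian potential}, Ann. Probab. \textbf{26} (1998), 1000--1015.
\bibitem{W2} M. V. W\"uthrich, \emph{Numerical bounds for critical exponents of crossing Brownian motion}, Proc. Amer. Math. Soc. \textbf{130} (2002), 217--225.
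\bibitem{Y} M. Yor, \emph{\`A propos de l'inverse du mouvement brownien dans $\R^n$ $(n\ge3)$}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{21} (1985), 27--38.
\end{thebibliography}

\end{document}
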